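\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ker}{Ker}

\title{\bf\Large Hilbert functions and Betti numbers of normal local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
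\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a standard graded algebra of dimension at least two over an algebraically closed field. Assume that, over a linear Noether normalization, $G$ is reflexive and is generated by one element in codimension one. We prove that $G$ is the tangent cone of a normal complete local domain with the same Betti numbers. To do so we perturb the product of $G$ in such high order that the lifted resolution admits no cancellation. It follows that the $h$-vectors of the normal local domains of dimension $d\ge2$ with Cohen--Macaulay tangent cone are exactly the O-sequences. The construction also answers, in the negative, a question of De Stefani, Rossi and Varbaro: the multiplicity of a complete local domain bounds neither its projective dimension nor the number of its equations. This happens already for normal domains of multiplicity three and codimension at most five.
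\end{abstract}

\section{Introduction}

Given a prime ideal $I$ of a regular local ring $(Q,\n)$, one would like to know which restrictions primality puts on the Hilbert function and on the Betti numbers of $R=Q/I$. For homogeneous primes over an algebraically closed field the restrictions are strong. Stanley \cite{St} proved that the $h$-vector $(h_0,\dots,h_s)$ of a Cohen--Macaulay graded domain satisfies $h_0+\dots+h_i\le h_s+\dots+h_{s-i}$ for every $i\le s$, and the classification of these vectors is a well-known open problem. Caviglia, Chardin, McCullough, Peeva and Varbaro \cite{CCMPV} proved that the projective dimension and the Betti numbers of a non-degenerate homogeneous prime are bounded in terms of its multiplicity alone.

Much less is known in the local case. De Stefani, Rossi and Varbaro \cite[Theorem 5.4]{DRV} obtained bounds like those of \cite{CCMPV} under the assumption that the tangent cone of $R$ is reduced. In \cite[Remark 5.5]{DRV} they asked whether the multiplicity of an arbitrary complete local domain $R=Q/I$, with algebraically closed residue field and $I\subseteq\n^2$, bounds the number of generators of $I$ or the projective dimension of $R$ over $Q$. They also proposed the variant in which $\dim R$ is fixed. As for Hilbert functions, Macaulay's Theorem \cite{M} and Hartshorne's distractions \cite{Ha} describe the $h$-vectors of the \emph{reduced} local rings with Cohen--Macaulay tangent cone. We know of no such description for domains. Similarly, the bounds of Elias, Robbiano and Valla \cite{ERV} and of Valla \cite{V} for the Betti numbers of perfect ideals are attained by reduced rings, while Moscariello and Sammartano \cite{MS} showed that monomial curves often fail to attain them.

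In this paper we answer the question of \cite{DRV} and we solve the local form of Stanley's problem in dimension at least two. To compare Betti numbers with those of the tangent cone we use an idea of Rossi and Sharifan \cite{RS}, which extends work of Peeva \cite{Pe}. They lift the minimal resolution of the tangent cone to a resolution of $R$, and they show that Betti numbers are lost only through \emph{negative consecutive cancellations}. In codimension two they produce prescribed cancellations by inserting units into a Hilbert--Burch matrix. We go in the opposite direction. Starting from a graded algebra, we insert terms of such high order that no cancellation can occur (Proposition \ref{nocancel}). The main point is that such terms can be chosen, in any codimension, so as to make the ring normal (Theorems \ref{normal} and \ref{cone}).

Applying this to distractions, we find that in dimension $d\ge 2$ every O-sequence is the $h$-vector of a normal local domain with Cohen--Macaulay tangent cone (Corollary \ref{macaulay}). Moreover, the upper bounds for the Betti numbers given by lexicographic ideals are attained by such domains (Corollary \ref{sharp}). Applying it to non-reduced algebras, we show that for every $e\ge3$ the normal domains of multiplicity $e$ have unbounded projective dimension and an unbounded number of equations (Theorem \ref{unbounded}). The number of equations stays unbounded when dimension and embedding dimension are both fixed. The ranges of multiplicity and dimension in that theorem are optimal (Remark \ref{optimal}).

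Some related constructions should be mentioned. Local rings of small multiplicity and large embedding dimension go back to Abhyankar \cite{Ab}. Evans and Griffith \cite{EG} used Bourbaki sequences and Bertini theorems to build normal domains with prescribed local cohomology. Koll\'ar \cite{Ko} constructed normal singularities with a prescribed normal crossing exceptional divisor. Homogeneous primary ideals of fixed height and multiplicity and of large projective dimension are due to Huneke, Mantero, McCullough and Seceleanu \cite{HMMS}; Theorem \ref{unbounded} shows that local primes share this behaviour.

Our method needs dimension at least two, and we do not treat the Hilbert functions of one-dimensional domains.

\section{Preliminaries}

Throughout the paper $k$ is an algebraically closed field of arbitrary characteristic and $d\ge2$. We set
$$A=k[x_1,\dots,x_d],\qquad \m=(x_1,\dots,x_d),\qquad \hA=k[[x_1,\dots,x_d]].$$
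We denote by $K$ the fraction field of $A$ and by $k(\q)$ the residue field of a prime $\q$ of $A$. We also set $P=A[y_1,\dots,y_h]$, with the standard grading, and $Q=\hA[[y_1,\dots,y_h]]$, with maximal ideal $\n$. Thus $P=\gr_\n(Q)$.

If $I$ is an ideal of $Q$, then $I^*$ is the ideal of $P$ generated by the initial forms of the elements of $I$. The \emph{tangent cone} of $R=Q/I$ is $\gr(R)=P/I^*$. We write $\mu(\ )$ for the minimal number of generators and $\beta_i(R)$ for the Betti numbers of $R$ over $Q$. The \emph{codimension} of $R$ is its embedding dimension minus its dimension. If $R$ has dimension $d$, the Hilbert series of $\gr(R)$ has the form $(h_0+h_1t+\dots+h_st^s)/(1-t)^d$ with $h_s\ne0$, and $(h_0,\dots,h_s)$ is the \emph{$h$-vector} of $R$. By an \emph{O-sequence} we mean the Hilbert function of a standard graded Artinian $k$-algebra. By Macaulay's Theorem, these are the Hilbert functions of the Artinian quotients by lexicographic ideals.

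By a theorem of Robbiano (see \cite[Theorem 2.3]{RS}), the minimal graded resolution of $P/I^*$ lifts to a filtered free resolution of $Q/I$. The lifted resolution need not be minimal. A \emph{negative consecutive cancellation} removes a summand $P(-j)$ in homological degree $i$ together with a summand $P(-j')$ in homological degree $i-1$, where $j<j'$. A \emph{zero} consecutive cancellation is defined in the same way with $j=j'$.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{RS}}]\label{rs}
Let $I$ be an ideal of a regular local ring. The Betti numbers of the quotient by $I$ arise from those of its tangent cone through negative consecutive cancellations. They arise from those of the quotient by the lexicographic ideal with the same Hilbert function through negative and zero consecutive cancellations.
\end{theorem}

In \cite[Proposition 2.4]{RS} cancellations are excluded by a condition on the shifts. That condition fails for many of the algebras we need. We exclude cancellations instead by following the order of the error terms along the lifting.

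\begin{proposition}\label{nocancel}
Let $J\subset P$ be a homogeneous ideal, and let $N$ be an integer larger than all the shifts in the minimal graded free resolution of $P/J$. Let $I\subset Q$ be an ideal such that
$$I^*=J\qquad\text{and}\qquad I+\n^N=JQ+\n^N.$$
Then $\beta_i(Q/I)=\beta_i(P/J)$ for every $i$.
\end{proposition}

\begin{proof}
Let $d_i$ be the differentials of the minimal resolution of $P/J$, and let $\epsilon_{is}$ be the basis elements in homological degree $i$, with $\deg \epsilon_{is}=a_{is}<N$. Set $F_i=\bigoplus_sQ\epsilon_{is}$, filtered by $F_i^j=\bigoplus_s\n^{j-a_{is}}\epsilon_{is}$, and regard $d_i$ as a map $F_i\to F_{i-1}$. Set $Z_0=I\subset F_0=Q$. For $i\ge1$ we construct $Q$-linear maps $\delta_i:F_i\to F_{i-1}$, with kernels $Z_i$, such that
\begin{enumerate}
\item[(a)] $(\delta_i-d_i)(F_i)\subseteq F_{i-1}^N$;
\item[(b)] $\delta_i(F_i^j)=Z_{i-1}\cap F_{i-1}^j$ for every $j$.
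\end{enumerate}

Let $\epsilon$ be a basis element of $F_i$. We claim that there is $w\in F_{i-1}^N$ with $d_i(\epsilon)-w\in Z_{i-1}$. For $i=1$ this holds because $J\subseteq I+\n^N$. For $i>1$, by (a) for $i-1$ we have
$$\delta_{i-1}(d_i\epsilon)=(\delta_{i-1}-d_{i-1})(d_i\epsilon)\in Z_{i-2}\cap F_{i-2}^N.$$
By (b) for $i-1$, this element equals $\delta_{i-1}(w)$ for some $w\in F_{i-1}^N$, and the claim follows.

Define $\delta_i(\epsilon)=d_i(\epsilon)-w$. Then (a) holds. Since $\deg\epsilon<N$, the map $\delta_i$ is filtered and $\gr(\delta_i)=d_i$. To prove (b), let $z\in Z_{i-1}\cap F_{i-1}^j$. Its class in $F_{i-1}^j/F_{i-1}^{j+1}$ lies in the image of $d_i$: for $i=1$ because $I^*=J$, and for $i>1$ because it lies in $\Ker d_{i-1}$. Hence $z-\delta_i(z')\in Z_{i-1}\cap F_{i-1}^{j+1}$ for some $z'\in F_i^j$. We repeat this step and use completeness to get (b).

By (b), $(F_\bullet,\delta_\bullet)$ is a free resolution of $Q/I$. Since $N$ exceeds all the shifts, $F_{i-1}^N\subseteq\n F_{i-1}$. So the resolution is minimal by (a).
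\end{proof}

\begin{example}\label{small}
The bound on $N$ cannot be dropped. In two variables, let $J=(y_1^2,y_1y_2,y_2^4)$, whose resolution has shifts $2,2,4$ and $3,5$. The ideal $I=(y_1^2-y_2^3,\,y_1y_2)$ has $I^*=J$ and agrees with $J$ modulo $(y_1,y_2)^3$. It has only two generators, because the shifts $3$ and $4$ cancel.
\end{example}

\section{Normal liftings of a finite algebra}

In this section $G\neq0$ is a commutative $A$-algebra which is finitely generated and torsion-free as an $A$-module, of rank $e$. For a prime $\q$ of $A$ we write $G_\q=G\otimes_AA_\q$. We shall keep the $A$-module $G$ fixed and change only its product.

\begin{definition}
Let $\mathfrak b$ be an ideal of $A$. A \emph{perturbation of $G$ modulo $\mathfrak b$} is a commutative $A$-algebra structure $*$ on the $A$-module $G$, with the same unit, such that $a*b-ab\in\mathfrak bG$ for all $a,b\in G$.

We say that $G$ is \emph{monogenic in codimension one} if, for every prime $\q$ of $A$ of height one, $G_\q$ is generated by one element as an $A_\q$-algebra.
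\end{definition}

If $G'$ is a perturbation of $G$ modulo $\mathfrak b$, then $G'/\mathfrak bG'=G/\mathfrak bG$ as rings. By Nakayama's Lemma, an element generates $G_\q$ if and only if it generates the $k(\q)$-algebra $G\otimes_Ak(\q)$. Note also that over an infinite field $\kappa$ a finite product of algebras $\kappa[T]/(T^{a_i})$ is generated by one element: take $(T+c_i)_i$ with distinct $c_i\in\kappa$.

The first lemma is a standard count of dimensions of Bertini type.

\begin{lemma}\label{bertini}
Let $p\in A[T]$ be monic, let $0\ne g\in A$ and let $N\ge1$. There is $v\in\m^N$ such that $A_\q[T]/(p-gv)$ is regular for every prime $\q$ of $A$ of height one with $g\notin\q$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space spanned by the monomials of $A$ of degrees $N$ and $N+1$. Let $U$ be the set of points $\xi\in k^d\setminus\{0\}$ with $g(\xi)\ne0$, and let $\m_\xi$ be the ideal of $\xi$. If $\xi\in U$ and $\xi_i\neq0$, then $gW$ contains $gx_i^N,gx_i^Nx_1,\dots,gx_i^Nx_d$. Hence $gW\to A/\m_\xi^2$ is surjective.

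For $v\in W$ put $\Phi_v=p-gv$, and let
$$\Gamma=\Big\{(\xi,\tau,v)\in U\times k\times W\ :\ \Phi_v=\frac{\partial \Phi_v}{\partial x_1}=\dots=\frac{\partial \Phi_v}{\partial x_d}=0\ \text{ at }(\xi,\tau)\Big\}.$$
The fibres of $\Gamma\to U\times k$ are affine subspaces of $W$ of codimension $d+1$. Thus $\dim\Gamma=\dim W$, and the fibre of $\Gamma$ over a general $v\in W$ is finite. For such a $v$, by the Jacobian criterion, the singular locus of $A_g[T]/(\Phi_v)$ lies over finitely many maximal ideals of $A$, possibly including $\m$. These have height $d\ge2$.
\end{proof}

The next lemma removes the singularities in codimension one wherever a given element generates $G$.

\begin{lemma}\label{step}
Let $y\in G$ and $0\ne f\in A$ be such that $fG\subseteq A[y]$, and let $N\ge1$. There is a perturbation $G'$ of $G$ modulo $f^2\m^N$ such that $G'_\q$ is regular for every prime $\q$ of height one with $f\notin\q$.
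\end{lemma}

\begin{proof}
We have $G\otimes_AK=K[y]=K[T]/(p)$, where $p$ is monic of degree $e$. Since $y$ is integral over the normal ring $A$, we have $p\in A[T]$. Hence $A[y]$ is free with basis $1,y,\dots,y^{e-1}$. Choose $v\in\m^N$ as in Lemma \ref{bertini} for $g=f^4$, and put $u=f^4v$.

Identify the vector space $G\otimes_AK$ with $K[T]/(p-u)$ by sending $y^i$ to $T^i$ for $0\le i<e$. Let $*$ be the product obtained in this way. The remainders of a polynomial of $A[T]$ on division by $p$ and by $p-u$ are congruent modulo $u$. Therefore $a*b-ab\in uA[y]$ for $a,b\in A[y]$. For $a,b\in G$ we get
$$a*b-ab=f^{-2}\big((fa)*(fb)-(fa)(fb)\big)\in f^2vA[y]\subseteq f^2\m^NG.$$
In particular $G$ is closed under $*$, and $G'=(G,*)$ is a perturbation of $G$ modulo $f^2\m^N$. If $f\notin\q$, then $G_\q=A_\q[y]$, so $G'_\q\simeq A_\q[T]/(p-u)$. This ring is regular by the choice of $v$.
\end{proof}

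\begin{theorem}\label{normal}
Assume that $G$ is reflexive as an $A$-module and monogenic in codimension one. For every $N\ge1$ there is a perturbation $G''$ of $G$ modulo $\m^N$ which is a normal ring. If $G/\m G$ is local, then $G''\otimes_A\hA$ is a normal complete local domain of dimension $d$ with residue field $k$.
\end{theorem}

\begin{proof}
The algebra $G\otimes_AK$ is generated by one element $y$, which we may take in $G$. Choose $f\ne0$ with $fG\subseteq A[y]$, and let $G'$ be given by Lemma \ref{step}. Let $\q_1,\dots,\q_r$ be the primes of height one containing $f$. Then $G'_\q$ is regular for every other prime $\q$ of height one. If $r=0$, set $G''=G'$.

Suppose $r>0$. Since $f\in\q_i$, we have $G'\otimes k(\q_i)=G\otimes k(\q_i)$, and this algebra is generated by one element. Let $S=A\setminus\bigcup_i\q_i$. By the Chinese Remainder Theorem, some element of $S^{-1}G'$ generates all the algebras $G'\otimes k(\q_i)$. Multiplying it by an element of $S$, we get $y'\in G'$ which generates $G'_{\q_i}$ for every $i$. Hence there is $f'\in S$ with $f'G'\subseteq A[y']$, where the subalgebra is formed in $G'$. Apply Lemma \ref{step} to $G'$, $y'$ and $f'$, and call the result $G''$. It is a perturbation of $G$ modulo $\m^N$.

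We claim that $G''_\q$ is regular for every prime $\q$ of height one. If $f'\notin\q$, this is part of Lemma \ref{step}. If $f'\in\q$, then $\q$ is none of the $\q_i$, so $G'_\q$ is regular. Moreover $G''_\q/\q^2G''_\q=G'_\q/\q^2G'_\q$. Both rings $G'_\q$ and $G''_\q$ are finite and free over the discrete valuation ring $A_\q$, so their maximal ideals have height one and contain $\q$. Their embedding dimensions at these ideals can be read modulo $\q^2$. Hence $G''_\q$ is regular too, and the claim is proved.

Let $\PP$ be a prime of $G''$ lying over $\q$. If $\hgt\q\le1$, then $G''_\PP$ is regular by the claim. If $\hgt\q\ge2$, then $\depth G''_\PP\ge2$, because $G''=G$ is a reflexive $A$-module. By Serre's criterion $G''$ is normal.

If $G/\m G=G''/\m G''$ is local, then $G''\otimes_A\hA$ is the completion of $G''$ at its only prime over $\m$. As $G''$ is a finitely generated $k$-algebra, this completion is normal. A normal local ring is a domain. It has dimension $d$ because it is a finite extension of $\hA$.
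\end{proof}

We now combine Theorem \ref{normal} with Proposition \ref{nocancel}.

\begin{theorem}\label{cone}
Let $G=P/J$ be a standard graded algebra which is finite and reflexive over $A$ and monogenic in codimension one. There is a prime ideal $I\subset Q$ such that $R=Q/I$ is normal and
$$I^*=J,\qquad R/\m R\simeq G/\m G,\qquad \beta_i(R)=\beta_i(G)\ \text{ for every }i.$$
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_t$ be homogeneous generators of the $A$-module $G$, of degrees at most $r$. Choose $N>2r$ larger than all the shifts in the minimal resolution of $G$ over $P$. Let $R$ be the normal domain given by Theorem \ref{normal}, with product $*$. Then $R/\m R=G/\m G$. As an $\hA$-module, $R$ is $\hG=\prod_jG_j$. We filter it by
$$H^j=\prod_{i\ge j}G_i=\sum_s\m^{j-\deg g_s}\hA\, g_s,$$
where non-positive powers of $\m$ mean $A$. We have
$$g_s*g_{s'}-g_sg_{s'}\in\m^N\hG\subseteq H^N\subseteq H^{\deg g_s+\deg g_{s'}+1}.$$
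By bilinearity, $a*b-ab\in H^{i+j+1}$ whenever $a\in H^i$ and $b\in H^j$. Thus $\{H^j\}$ is a ring filtration of $R$, with associated graded ring $G$.

Let $\varphi:Q\to R$ be the continuous $k$-algebra map which sends each variable to its class in $G_1$, and let $I=\Ker\varphi$. The associated graded map of $\varphi$ is the surjection $P\to G$. By completeness, $\varphi(\n^j)=H^j$ for every $j$. Hence $R=Q/I$, the filtration $\{H^j\}$ is the $\n$-adic one, and $I^*=J$.

The two products agree modulo $H^N$. So $\varphi$ and the natural map $Q\to\hG=Q/JQ$ induce the same map $Q\to\hG/H^N$. Comparing kernels, we get $I+\n^N=JQ+\n^N$. Proposition \ref{nocancel} gives the equality of the Betti numbers.
\end{proof}

The following example shows that neither hypothesis can be omitted.

\begin{example}
Let $d=h=2$ and $J=(y_1,y_2)\cap(y_1-x_1,y_2-x_2)$. Then $G$ is monogenic in codimension one but not reflexive. Its projective scheme consists of two skew lines. By Zariski's connectedness theorem, $G$ is not the tangent cone of a complete local domain.

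Now let $k$ have characteristic zero, and let $B$ be a non-smoothable graded algebra with Hilbert function $(1,4,3)$; see \cite{IE}. Then $G=B\otimes_kA$ is free over $A$. A complete local $k$-algebra $R$ with tangent cone $G$ is free over $\hA$, and $R/\m R\simeq B$. If $R$ were a domain, its generic fibre over $\hA$ would be \'etale, and $B$ would be smoothable.
\end{example}

\section{Normal liftings of monomial ideals}

An Artinian monomial algebra tensored with $A$ is usually not monogenic in codimension one. We replace it by a distraction in the sense of \cite{Ha}, chosen so that different variables degenerate along different divisors. This is possible because $d\ge2$.

\begin{theorem}\label{monomial}
Let $\aaa\subset k[y_1,\dots,y_h]$ be a proper monomial ideal of finite colength, and let $d\ge2$. There is a $d$-dimensional normal domain $R=Q/I$ with Cohen--Macaulay tangent cone such that
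$$R/\m R\simeq\gr(R)/\m\gr(R)\simeq k[y_1,\dots,y_h]/\aaa .$$
In particular, $R$ has the Betti numbers of $k[y_1,\dots,y_h]/\aaa$, and its $h$-vector is the Hilbert function of this algebra.
\end{theorem}

\begin{proof}
Choose distinct elements $c_0,c_1,\ldots$ of $k$, and linear forms $\lambda_1,\dots,\lambda_h$ in $x_1,x_2$ which are non-zero and pairwise non-proportional. Let $J\subset P$ be generated by the forms
$$\prod_{j=1}^h\ \prod_{i=0}^{b_j-1}(y_j-c_i\lambda_j),$$
where $y_1^{b_1}\cdots y_h^{b_h}$ runs over the minimal generators of $\aaa$. Set $G=P/J$. Then $G/\m G=k[y_1,\dots,y_h]/\aaa$. So $G$ is generated over $A$ by $e$ elements, where $e$ is the colength of $\aaa$.

If $y_1^{a_1}\cdots y_h^{a_h}\notin\aaa$, then every generator of $J$ vanishes at the point $(c_{a_1}\lambda_1,\dots,c_{a_h}\lambda_h)\in K^h$. These $e$ points are distinct, so $G$ has rank at least $e$. Hence $G$ is free over $A$. In particular it is Cohen--Macaulay, with the same Betti numbers as $G/\m G$.

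Let $\q$ be a prime of height one and $\kappa=k(\q)$. If $y_j^{n_j}$ is the power of $y_j$ among the minimal generators of $\aaa$, then $G\otimes_A\kappa$ is a quotient of $C_1\otimes_\kappa\dots\otimes_\kappa C_h$, where
$$C_j=\kappa[y_j]\Big/\Big(\prod_{i=0}^{n_j-1}(y_j-c_i\lambda_j)\Big).$$
We have $C_j\simeq\kappa^{n_j}$ if $\lambda_j\notin\q$, and $C_j=\kappa[y_j]/(y_j^{n_j})$ otherwise. Any two of the $\lambda_j$ generate an ideal of height two, so at most one of them lies in $\q$. Thus the tensor product is a finite product of algebras of the form $\kappa[T]/(T^a)$, and it is generated by one element. So $G$ is monogenic in codimension one, and Theorem \ref{cone} applies.
\end{proof}

We obtain Macaulay's Theorem for normal local domains.

\begin{corollary}\label{macaulay}
Let $d\ge2$. For a sequence $H=(1,h_1,\dots,h_s)$ of positive integers the following are equivalent:
\begin{enumerate}
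\item $H$ is an O-sequence.
\item $H$ is the $h$-vector of a $d$-dimensional local ring with Cohen--Macaulay tangent cone.
\item $H$ is the $h$-vector of a $d$-dimensional normal complete local domain over $k$ with Cohen--Macaulay tangent cone.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly 3 implies 2. Condition 2 implies 1 by taking an Artinian reduction of the tangent cone, after extending the residue field if necessary. To deduce 3 from 1, apply Theorem \ref{monomial} to the lexicographic ideal with Hilbert function $H$.
\end{proof}

For $e>h$, let $L(h,e)$ be the lexicographic ideal of $k[y_1,\dots,y_h]$ of colength $e$ which lies between two consecutive powers of $(y_1,\dots,y_h)$. By \cite{ERV} and \cite{V}, the Betti numbers of a Cohen--Macaulay ring $Q/I$ of codimension $h$ and multiplicity $e$ are at most those of $k[y_1,\dots,y_h]/L(h,e)$.

\begin{corollary}\label{sharp}
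Let $d\ge2$ and $e>h\ge1$.
\begin{enumerate}
\item Among the $d$-dimensional rings $Q/I$ with Cohen--Macaulay tangent cone and given $h$-vector, there is a normal domain for which all the Betti numbers are maximal.
\item Among the $d$-dimensional Cohen--Macaulay rings $Q/I$ of codimension $h$ and multiplicity $e$, there is a normal domain for which all the Betti numbers are maximal.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Q/I$ be as in 1, and let $L\subset k[y_1,\dots,y_h]$ be the lexicographic ideal corresponding to its $h$-vector. Reduction modulo $d$ general linear forms preserves the Betti numbers and the $h$-vector. By Theorem \ref{rs}, the Betti numbers of $Q/I$ are at most those of the quotient by $L$. Theorem \ref{monomial} with $\aaa=L$ gives a normal domain attaining them. For 2, take $\aaa=L(h,e)$.
\end{proof}

\begin{example}
The vector $(1,2,1,1)$ violates Stanley's inequality $h_0+h_1\le h_3+h_2$, so it is not the $h$-vector of a Cohen--Macaulay graded domain. Its lexicographic ideal is the ideal $(y_1^2,y_1y_2,y_2^4)$ of Example \ref{small}. Take $d=2$, $c_0=0$, $\lambda_1=x_1$ and $\lambda_2=x_2$. The distraction
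$$J=\big(y_1(y_1-c_1x_1),\ y_1y_2,\ y_2(y_2-c_1x_2)(y_2-c_2x_2)(y_2-c_3x_2)\big)$$
defines five planes in $k^4$. They form the tangent cone of a normal surface singularity $R$ with minimal resolution $0\to Q^2\to Q^3\to Q\to R\to0$. The cancellation of Example \ref{small} is numerically possible, but it does not take place.
\end{example}

Theorem \ref{cone} also applies to many Stanley--Reisner rings, whether or not they are Cohen--Macaulay. Recall that a \emph{ridge} of a pure simplicial complex is a face of codimension one.

\begin{corollary}\label{sr}
Let $\Delta$ be a pure simplicial complex of dimension $d-1\ge1$. Assume that $k[\Delta]$ satisfies Serre's condition $(S_2)$ and that every ridge lies in at most two facets. Then $k[\Delta]$ is the tangent cone of a normal complete local domain with the same Betti numbers.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_d$ be a linear system of parameters of $G=k[\Delta]$. Since $G$ is equidimensional and $(S_2)$, it is reflexive over $A$. For a face $F$, let $\p_F$ be the prime generated by the variables outside $F$. If $F$ is a facet, then $A\to G/\p_F$ is an isomorphism.

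Let $\q\subset A$ have height one and let $\PP$ be a prime of $G$ over $\q$. Then $\PP$ has height one and residue field $k(\q)$. Since $G_\q$ is free over $A_\q$, the local factor of $G\otimes k(\q)$ at $\PP$ has dimension equal to the number of facets $F$ with $\p_F\subseteq\PP$. If $F\ne F'$ are two such facets, then $\p_{F\cap F'}=\p_F+\p_{F'}\subseteq\PP$. So $F\cap F'$ is a ridge, $\PP=\p_{F\cap F'}$, and there is no third facet. Hence every local factor is $k(\q)$ or $k(\q)[T]/(T^2)$. Therefore $G$ is monogenic in codimension one, and Theorem \ref{cone} applies.
\end{proof}

For instance, let $(1,h_1,\dots,h_d)$, with $d\ge2$, be a symmetric sequence such that the first difference of its first half is an O-sequence. By \cite{BL} it is the $h$-vector of a simplicial $d$-polytope. Hence it is the $h$-vector of a normal local domain with Gorenstein tangent cone.

\section{Normal liftings with fixed multiplicity}

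We turn to the question of De Stefani, Rossi and Varbaro. In this section every presentation $R=Q/I$ is minimal, that is, $I\subseteq\n^2$. So $h$ is the codimension of $R$. If normality is not required, a negative answer is easy to give.

\begin{example}\label{easy}
Let $e\ge2$, $n\ge1$ and $w^e=x_1$. Consider the subring $R=\hA\oplus\bigoplus_{j=1}^{e-1}\m^n\hA\,w^j$ of the domain $\hA[w]$. Its maximal ideal lies in $\m\hA[w]$, so it is integral over $\m R$. Hence $R$ has multiplicity $e$. The square of the maximal ideal is $\m^2\hA\oplus\bigoplus_j\m^{n+1}\hA\,w^j$, so $R$ has codimension $(e-1)\mu(\m^n)$. This is a lower bound for both $\mu(I)$ and $\pd_QR$.
\end{example}

These rings are not normal, and only the growth of the embedding dimension is used. We shall remove both defects. First we compare the presentations of $R$ over $Q$ and over $\hA$.

\begin{proposition}\label{compare}
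Let $R=Q/I$ be a $d$-dimensional domain of multiplicity $e$ such that $\m R$ is a reduction of its maximal ideal. Then the first Betti number of $R$ over $\hA$ is at most $e^h\mu(I)$. If $\depth R\ge d-1$, then $\mu(I)\le h+e^h$.
\end{proposition}

\begin{proof}
The $\hA$-module $R$ is finitely generated and torsion-free of rank $e$. So the class of each $y_j$ is a root of a monic polynomial $\chi_j\in\hA[T]$ of degree $e$. By Weierstrass preparation, $C=Q/(\chi_1(y_1),\dots,\chi_h(y_h))$ is a free $\hA$-module of rank at most $e^h$. The kernel $IC$ of $C\to R$ is therefore generated over $\hA$ by $e^h\mu(I)$ elements. This proves the first assertion. If $\depth R\ge d-1$, then $IC$ is free over $\hA$ of rank at most $e^h$. Hence $I$ is generated by the $\chi_j(y_j)$ and at most $e^h$ further elements.
\end{proof}

The next result realizes any reflexive module of rank two inside a normal domain of any given multiplicity $e\ge3$.

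\begin{proposition}\label{module}
Let $M$ be a finitely generated reflexive $A$-module of rank two, set $\widehat M=M\otimes_A\hA$, and let $e\ge3$. There is a $d$-dimensional normal domain $R=Q/I$ of multiplicity $e$ such that:
\begin{enumerate}
\item $\m R$ is a reduction of the maximal ideal of $R$, and $R\simeq\hA^{\,e-2}\oplus\widehat M$ as an $\hA$-module;
\item $\mu(\widehat M)-1\le h\le\mu(\widehat M)+2$, and $h\le\mu(\widehat M)$ if $e=3$;
\item $\pd_QR=h+\pd_{\hA}\widehat M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Bourbaki's theorem \cite[Ch.~VII, \S4, Theorem 6]{Bo}, there are $0\neq m_0\in M$ and a map $\lambda:M\to A$ with kernel $Am_0$. Dividing $\lambda$ by the greatest common divisor of its values, we may assume that $\lambda(M)$ lies in no prime of height one. Choose a $K$-linear form $\nu$ on $M\otimes_AK$ with $\nu(m_0)=1$. Embed $M$ in $K[w]/(w^e)$ by
$$m\longmapsto\lambda(m)w+\nu(m)w^{e-1},$$
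so that $m_0=w^{e-1}$. Set
$$G^+=M\oplus\bigoplus_{j=2}^{e-2}Aw^j,\qquad G=A\oplus G^+ .$$
In an element of $G^+$ the coefficients of $w,\dots,w^{e-2}$ lie in $A$, and $w^{e-1}G^+=0$. Hence
\begin{equation}\label{square}
(G^+)^2\subseteq\sum_{j=2}^{e-1}Aw^j\subseteq G^+ .
\end{equation}
So $G$ is an $A$-algebra, it is reflexive, and $(G^+)^e=0$. In particular $G/\m G$ is local.

Let $\q$ have height one, and choose $y\in M_\q$ with $\lambda(y)=1$. Then $y^j=w^j$ for $j\ge2$, and $M_\q=A_\q y+A_\q m_0$. Thus $G_\q=A_\q[y]$, and $G$ is monogenic in codimension one.

Let $R$ be the normal domain given by Theorem \ref{normal} with $N=e$. Its maximal ideal is generated by $\m$ and $G^+$. The products of $R$ and $G$ agree modulo $\m^e$, so in $R$ the $e$-th power of any element of $G^+$ lies in $\m^eR$. Therefore $\m R$ is a reduction of the maximal ideal, and the multiplicity of $R$ equals its rank $e$ over $\hA$. This proves 1.

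Since the two products agree modulo $\m^2$, the cotangent space of $R$ is
$$\m/\m^2\ \oplus\ G^+/\big(\m G^++(G^+)^2\big).$$
Thus $x_1,\dots,x_d$ are part of a minimal system of generators of the maximal ideal. We get a minimal presentation $R=Q/I$, in which $h$ is the dimension of the second summand. By \eqref{square}, that summand maps onto $M/(\m M+Am_0)$, so $h\ge\mu(\widehat M)-1$. It is spanned by the classes of $M$, $w^2$ and $w^3$, because $w^j=w^2\cdot w^{j-2}$ for $4\le j\le e-2$. If $e=3$ it is spanned by the classes of $M$ alone. This proves 2.

Finally, $\depth R=\depth\widehat M$ by 1, and 3 follows from the Auslander--Buchsbaum formula.
\end{proof}

To find suitable modules we use the following case of a theorem of Bruns \cite[Satz 3]{Br}. Let $(F_\bullet,f_\bullet)$ be a finite free resolution over a regular local ring $S$, and let $r$ be the rank of $f_4:F_4\to F_3$. Then there are a map $c:F_3\to S^{r+3}$ and an exact sequence
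\begin{equation}\label{bruns}
\cdots\longrightarrow F_5\overset{f_5}\longrightarrow F_4\overset{cf_4}\longrightarrow S^{r+3}\longrightarrow S^5\longrightarrow S^3\longrightarrow S .
\end{equation}

\begin{theorem}\label{unbounded}
Let $e\ge3$ and $n\ge1$. For each of the following conditions there is a normal complete local domain $R=Q/I$, with $I\subseteq\n^2$, residue field $k$ and multiplicity $e$, which satisfies it.
\begin{enumerate}
\item $R$ has any prescribed dimension $d\ge3$, and both $\pd_QR$ and $\mu(I)$ are at least $n$.
\item $R$ has codimension at most $7$, and $\pd_QR\ge n$.
\item $R$ has any prescribed dimension $d\ge4$ and codimension at most $7$, and $\mu(I)\ge n$.
\end{enumerate}
If $e=3$, the bound $7$ can be replaced by $5$.
\end{theorem}

\begin{proof}
For 1, let $M$ be the cokernel of the $(n+2)\times n$ matrix whose $i$-th column has $x_1,x_2,x_3$ in rows $i,i+1,i+2$ and zeros elsewhere. This matrix has rank $n$ at every point outside $V(x_1,x_2,x_3)$. So $M$ has rank two and projective dimension one, and it is locally free at the primes of height at most two. Hence it is reflexive. As $\mu(\widehat M)=n+2$, Proposition \ref{module} gives a domain with $h\ge n+1$. Both $\pd_QR$ and $\mu(I)$ are at least $h=\hgt I$.

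For 2 and 3, let $d\ge4$ and $S=A_\m$. Let $F_\bullet$ be a minimal free resolution over $S$ of length $\ell\ge4$, and form the sequence \eqref{bruns}. Let $M'$ be the kernel of $S^3\to S$. It is a reflexive module of rank two, with free resolution
$$\cdots\longrightarrow F_5\longrightarrow F_4\longrightarrow S^{r+3}\longrightarrow S^5\longrightarrow M'\longrightarrow0 .$$
The maps starting at $F_4,F_5,\dots$ have entries in $\m S$. Therefore
$$\mu(M')\le5,\qquad\pd_SM'=\ell-2,\qquad\beta_1^S(M')\ge r-2 .$$
Take a finitely generated $A$-module whose localization at $\m$ is $M'$, and let $M$ be its double dual. Then $M$ is reflexive of rank two and $M_\m=M'$. Proposition \ref{module} gives a normal domain $R$ of multiplicity $e$ with $h\le7$, and with $h\le5$ if $e=3$.

For 2, let $F_\bullet$ be the Koszul complex on $x_1,\dots,x_d$. Then $\pd_QR=h+d-2$, which is at least $n$ when $d$ is large.

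For 3, fix $d\ge4$ and let $F_\bullet$ be the minimal resolution of $S/(x_1,x_2,x_3,x_4)^t$. Here $\ell=4$ and $r=\operatorname{rank}F_4=\binom{t+2}{3}$. Since $\widehat M$ is a direct summand of $R$ over $\hA$, Proposition \ref{compare} gives
$$e^7\mu(I)\ \ge\ \binom{t+2}{3}-2 .$$
It remains to take $t$ large.
\end{proof}

\begin{remark}\label{optimal}
The conditions on $e$ and $d$ in Theorem \ref{unbounded} are optimal. Let $R=Q/I$ be a normal domain. If $\dim R\le2$, then $R$ is Cohen--Macaulay. The same is true if $e\le2$, by Huneke's theorem \cite{Hu} that a complete local domain containing a field, satisfying $(S_t)$ and of multiplicity at most $t$ is Cohen--Macaulay. In both cases $\pd_QR=h\le e-1$ by \cite{Ab}, and all the Betti numbers are bounded in terms of $e$ by \cite{V}. If $\dim R=3$, then $\depth R\ge2$, and Proposition \ref{compare} gives $\mu(I)\le h+e^h$.

Hence, for normal complete local domains over $k$ of multiplicity $e$ and dimension $d$, the number of equations and the projective dimension are bounded if and only if $e\le2$ or $d\le2$. The number of equations is bounded for each fixed codimension if and only if $e\le2$ or $d\le3$.
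\end{remark}

\end{document}
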